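\documentclass[10pt,a4paper,oneside]{amsart}
\usepackage{amsmath,amssymb,amsthm,mathrsfs,enumerate}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\fg}{\mathfrak{g}}
\newcommand{\bx}{\mathbf{x}}
\newcommand{\by}{\mathbf{y}}
\newcommand{\bz}{\mathbf{z}}
\newcommand{\bv}{\mathbf{v}}
\newcommand{\ve}{\varepsilon}
\newcommand{\sub}{\mathrm{sub}}
\newcommand{\crit}{\mathrm{cr}}
\newcommand{\Cg}{\mathscr{C}_g}
\newcommand{\Cw}{\mathscr{C}_{wg}}
\newcommand{\loc}[1]{\langle #1\rangle}
\DeclareMathOperator{\ad}{ad}

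\title{Geometric rough paths on arbitrary Banach spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
In finite dimensions, a weakly geometric rough path becomes geometric after an arbitrarily small loss of regularity. In infinite dimensions this was known for Hilbert spaces and H\"older exponents in $(1/3,1/2)$. We prove it for every Banach space, every submultiplicative family of tensor norms and every exponent $\alpha\in(0,1)$. More precisely, each weakly geometric $\alpha$-rough path is a uniform limit of signatures of smooth paths whose H\"older norms, measured in exponential coordinates, do not exceed its own. This includes the critical case in which $1/\alpha$ is an integer. As applications, we characterize geometric rough paths in the H\"older and $p$-variation topologies and obtain a Wong--Zakai theorem for rough vector fields.
\end{abstract}

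\maketitle
\tableofcontents

\section{Introduction}

Rough path theory, which originates in the work of T.~Lyons \cite{Lyo98}, has two classes of signals that obey the rules of ordinary calculus. \emph{Geometric} rough paths are limits of signatures of smooth paths. \emph{Weakly geometric} rough paths are only required to take values in a free nilpotent group. The second condition is the one that can be checked, while the first allows statements about smooth paths to be passed to the limit. In finite dimensions, Friz and Victoir \cite{FV06} showed that the two classes differ only by an arbitrarily small loss of regularity, and they identified the geometric paths among the weakly geometric ones. Their proof uses Carnot--Carath\'eodory geometry, with constants that depend on the dimension.

In a Banach space the relation has been unclear. Boedihardjo, Geng, Lyons and Yang \cite{BGLY} record as unknown whether a weakly geometric rough path can fail to be geometric for every exponent. For lack of an approximation theorem, basic properties of integrals and signatures had to be proved again for weakly geometric paths \cite{CDLL,BGLY}, and approximations were built by hand in applications \cite{CN}. Grong, Nilssen and Schmeding \cite[Theorem 1.1]{GNS} proved the inclusions \eqref{eq:incl} below for Hilbert spaces with a Schatten norm on the tensor square and $1/3<\beta<\alpha<1/2$. To our knowledge this is the strongest earlier result in infinite dimensions. Its proof relies on orthogonal projections and on explicit geodesics in step~$2$.

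In this paper we remove the restrictions on the space, the tensor norms and the exponent, and we find the optimal bound for the approximating paths. Let $N=\lfloor1/\alpha\rfloor$. A weakly geometric $\alpha$-rough path is a path $\bx$ in the free nilpotent group $G^N(E)$ for which
\[
\|\bx\|_\alpha=\sup_{s<t}\ \max_{1\le k\le N}\frac{\|(\log \bx_s^{-1}\bx_t)^{(k)}\|^{1/k}}{|t-s|^{\alpha}}
\]
is finite. We write $\|\bx\|_{\alpha,r}$ for the same supremum restricted to $t-s\le r$, and $S(x)$ for the step-$N$ signature of $x$. Our main result is as follows.

\begin{theorem}\label{th:main}
Let $E$ be a real Banach space with submultiplicative norms on its tensor powers, and let $\alpha\in(0,1)$. Denote by $\Cg^\alpha([0,T],E)$ and $\Cw^\alpha([0,T],E)$ the geometric and the weakly geometric $\alpha$-rough paths.
\begin{enumerate}[\rm (a)]
\item For every $\bx\in\Cw^\alpha([0,T],E)$ there are smooth paths $x^n$, each with values in a finite dimensional subspace of $E$, such that
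\[
S(x^n)\to\bx\ \text{ uniformly},\qquad \|S(x^n)\|_\alpha\le\|\bx\|_\alpha\ \text{ for all }n.
\]
\item A path $\bx\in\Cw^\alpha([0,T],E)$ is in $\Cg^\alpha([0,T],E)$ if and only if $\|\bx\|_{\alpha,r}\to0$ as $r\to0$.
\item For every $\beta\in(0,\alpha)$,
\begin{equation}\label{eq:incl}
\Cg^\alpha([0,T],E)\subset\Cw^\alpha([0,T],E)\subset\Cg^\beta([0,T],E),
\end{equation}
and both inclusions are strict if $E\neq0$. If $\lfloor1/\beta\rfloor>N$, a path is identified with its Lyons extension.
\end{enumerate}
\end{theorem}

We stress that $E$ need not be separable or have the approximation property. The $p$-variation version, Corollary~\ref{cor:pvar}, answers the question in \cite{BGLY}.

The constant $1$ in (a) is optimal, because $\|\cdot\|_\alpha$ is lower semicontinuous under uniform convergence. We have not found this constant in the literature even in finite dimensions, where geodesic approximation gives the factor $3^{1-\alpha}$ for the Carnot--Carath\'eodory norm \cite[Section 5.2]{FV10}. If $1/\alpha$ is not an integer, we prove (a) for every homogeneous gauge on the group. If $1/\alpha$ is an integer, the gauge has to satisfy a convexity condition, see Section~\ref{sec:other}.

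The proof has three steps. We first damp the path on small scales, a little at a time, until only a drift in the centre of the group remains there. We then interpolate along one-parameter subgroups, which allows us to pass to a finite dimensional subspace without projections. Finally we replace the drift by small loops, spread over so many scales that the dimension does not enter the bound. Several ingredients are borrowed. The interpolation is the piecewise abelian approximation behind the log-ODE method \cite{FL}. Reduction to finite dimensions through Lie polynomials is used in \cite{CDLL,BGLY}, and replacement by almost geodesics is the method of \cite{FV06}. Producing brackets by fast loops goes back to Sussmann, see \cite{FO}, and accumulating area over many scales is familiar from lacunary Fourier series.

The paper is organized as follows. Section~\ref{sec:frame} sets up the groups and their gauges. In Section~\ref{sec:app} we state (a) for general gauges as Theorem~\ref{th:approx}, and deduce from it parts (b) and (c), the $p$-variation version and a Wong--Zakai theorem. The rest of the paper proves Theorem~\ref{th:approx}. Section~\ref{sec:finite} treats the finite dimensional step, and Section~\ref{sec:banach} contains the damping argument and completes the proof.

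\section{The infinite-dimensional framework}\label{sec:frame}

Throughout, $\alpha\in(0,1)$, $p=1/\alpha$ and $N=\lfloor p\rfloor$.

\subsection{Tensor products of Banach spaces}
Let $E$ be a real Banach space. We assume that each algebraic tensor power of $E$ carries a norm, equal to the given one on $E$, such that
\[
\|a\otimes b\|\le\|a\|\,\|b\|
\]
for tensors $a,b$ of any degrees. Nothing else is assumed. The projective, injective and Hilbert tensor norms are examples, as are the Schatten norms when $N=2$. We write $E^{\otimes k}$ for the completions and $\mathcal A_N=\bigoplus_{k=0}^NE^{\otimes k}$ for the truncated tensor algebra. The degree $k$ component of $u\in\mathcal A_N$ is $u^{(k)}$.

\subsection{Free nilpotent groups}
For a subspace $F\subseteq E$, let $\fg_a(F)\subseteq\mathcal A_N$ be the Lie algebra generated by $F$. Let $\fg=\fg_1\oplus\dots\oplus\fg_N$ be the closure of $\fg_a(E)$, with the norm $\|u\|=\max_k\|u^{(k)}\|$. As in \cite{GNS,BGLY}, the free nilpotent group is $G^N(E)=\exp\fg$.

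From now on we use exponential coordinates. That is, we identify $G^N(E)$ with $\fg$, equipped with the product $u*v=\log(\exp u\exp v)$. The identity is $0$ and the inverse of $u$ is $-u$. The dilations are $\delta_\lambda u=\sum_k\lambda^ku^{(k)}$ for $\lambda\ge0$. The Baker--Campbell--Hausdorff series is a finite sum, so submultiplicativity gives the following properties.
\begin{enumerate}[(P1)]
\item The product of $m$ elements of norm at most $R$ is a Lipschitz function of the factors, with a constant depending only on $N,m,R$.
\item The dilations are linear and respect $*$, and $\|\delta_\lambda u\|\le\lambda\|u\|$ for $\lambda\le1$.
\item If $\zeta\in\fg_N$, then $u*\zeta=\zeta*u=u+\zeta$.
\end{enumerate}

We split $\fg$ into a subcritical and a critical part,
\[
\fg=\fg_\sub\oplus\fg_\crit,\qquad \fg_\sub=\bigoplus_{k<p}\fg_k,\qquad u=u_\sub+u_\crit .
\]
Thus $\fg_\crit=\fg_N$ if $p$ is an integer, and $\fg_\crit=0$ otherwise. In both cases $\delta_{\lambda^\alpha}\zeta=\lambda\zeta$ for $\zeta\in\fg_\crit$. We also put
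\[
\gamma=\min\{1-k\alpha : k\in\mathbb N,\ 1\le k<p\}\in(0,1).
\]

\subsection{Homogeneous gauges}
Let $|u|_{\exp}=\max_k\|u^{(k)}\|^{1/k}$.

\begin{definition}
A \emph{gauge} is a function $|\cdot|\colon\fg\to[0,\infty)$ that satisfies $|\delta_\lambda u|=\lambda|u|$, is bounded above and below by positive multiples of $|\cdot|_{\exp}$, and is uniformly continuous on bounded sets. It is \emph{compatible} if, for all $u\in\fg$ and $\zeta\in\fg_\crit$,
\[
{\rm(G1)}\quad|u+\zeta|^p\le|u|^p+|\zeta|^p,\qquad\qquad{\rm(G2)}\quad|u_\crit|\le|u|.
\]
\end{definition}

\begin{example}\label{ex:gauges}
If $p$ is not an integer, every gauge is compatible. The gauge $|\cdot|_{\exp}$ is compatible for all $p$. The tensor gauge
\[
|u|_\otimes=\max_{1\le k\le N}\|(\exp u)^{(k)}\|^{1/k}
\]
satisfies (G1), because $\exp(u+\zeta)=\exp u+\zeta$. If $p=2$ and transposition is an isometry of $E^{\otimes2}$, it also satisfies (G2), because $u^{(2)}$ is the antisymmetric part of $(\exp u)^{(2)}$.
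\end{example}

Given a gauge, we set
\[
\varpi(\ve)=\sup\bigl\{\bigl||u|-|v|\bigr| : |u|\le4,\ \|u-v\|\le\ve\bigr\},
\]
so that $\varpi(\ve)\to0$ as $\ve\to0$. Note that $|\lambda\zeta|^p=\lambda|\zeta|^p$ for $\zeta\in\fg_\crit$ and $\lambda\ge0$. Unless stated otherwise, $C$ denotes a constant that depends only on $\alpha$ and the gauge.

\section{Applications to infinite dimensional rough paths}\label{sec:app}

\subsection{Geometric and weakly geometric rough paths}
A \emph{path} in $\fg$ is a continuous map $\bx\colon[0,T]\to\fg$ with $\bx_0=0$. For an interval $J=[s,t]$ of length $|J|>0$, the increment and the normalized increment are
\[
\bx_J=\bx_{st}=(-\bx_s)*\bx_t,\qquad\hat\bx_J=\delta_{|J|^{-\alpha}}\bx_J .
\]
If $J$ is the union of consecutive intervals $J_1,\dots,J_m$ and $\pi_i=|J_i|/|J|$, then
\begin{equation}\label{eq:split}
\hat\bx_J=\delta_{\pi_1^\alpha}\hat\bx_{J_1}*\dots*\delta_{\pi_m^\alpha}\hat\bx_{J_m}.
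\end{equation}
For a given gauge we define
\[
\|\bx\|_\alpha=\sup_J|\hat\bx_J|,\qquad\|\bx\|_{\alpha,r}=\sup_{|J|\le r}|\hat\bx_J|,\qquad\loc{\bx}=\lim_{r\to0}\|\bx\|_{\alpha,r}.
\]
Theorem~\ref{th:main} refers to the gauge $|\cdot|_{\exp}$. We use the distances
\[
d_\infty(\bx,\by)=\sup_t\|\bx_t-\by_t\|,\qquad d_\alpha(\bx,\by)=\sup_J\|\hat\bx_J-\hat\by_J\|.
\]
The maps $\exp$, $\log$ and $*$ commute with dilations and are Lipschitz on bounded sets. Hence, among paths with $\|\bx\|_\alpha<\infty$, the distance $d_\alpha$ has the same convergent sequences as the homogeneous distance of \cite{GNS} and as the usual distance
\[
\rho_\alpha(\bx,\by)=\max_k\sup_J|J|^{-k\alpha}\|(\exp\bx_J-\exp\by_J)^{(k)}\|.
\]

If $x\colon[0,T]\to E$ is $L$-Lipschitz, its step-$N$ signature is a path in $G^N(E)$, which we denote by $S(x)$ in exponential coordinates. The $k$-th iterated integral over $J$ has norm at most $(L|J|)^k/k!$, so
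\begin{equation}\label{eq:lip}
|S(x)_J|\le CL|J|,\qquad\text{and in particular}\quad\loc{S(x)}=0.
\end{equation}

\begin{definition}
The space $\Cw^\alpha=\Cw^\alpha([0,T],E)$ of weakly geometric $\alpha$-rough paths consists of the paths in $\fg$ with $\|\bx\|_\alpha<\infty$. The space $\Cg^\alpha=\Cg^\alpha([0,T],E)$ of geometric $\alpha$-rough paths is the $d_\alpha$-closure of the signatures of smooth paths.
\end{definition}

\begin{remark}
Weakly geometric paths are sometimes defined by shuffle identities, and in infinite dimensions the definitions need not agree, cf.\ \cite{CKM}. The group $G^N(E)$ is closed and contains all signatures, so a path that leaves it cannot be approximated. The class used here is therefore the largest one for which Theorem~\ref{th:main} can hold.
\end{remark}

The following statement contains Theorem~\ref{th:main}(a). It is proved in Section~\ref{sec:proof}, using no result of the present section except Lemma~\ref{lem:basic}.

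\begin{theorem}\label{th:approx}
For every compatible gauge and every $\bx\in\Cw^\alpha$ there are smooth paths $x^n$, each with values in a finite dimensional subspace of $E$, such that $d_\infty(S(x^n),\bx)\to0$ and $\|S(x^n)\|_\alpha\le\|\bx\|_\alpha$.
\end{theorem}

\begin{lemma}\label{lem:basic}
\begin{enumerate}[\rm (a)]
\item If $d_\infty(\by^n,\bx)\to0$, then $\sup_{|J|\ge r}\|\hat\by^n_J-\hat\bx_J\|\to0$ for every $r>0$.
\item If $x$ is a Lipschitz path in a finite dimensional subspace $F$, there are smooth paths $x^n$ in $F$ with $d_\alpha(S(x^n),S(x))\to0$.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) By (P1) the increments converge uniformly, and the operators $\delta_{|J|^{-\alpha}}$ are uniformly bounded for $|J|\ge r$.

(b) Choose smooth $x^n$ with a common Lipschitz constant and $\dot x^n\to\dot x$ in $L^1$. The iterated integrals converge uniformly, so (a) deals with $|J|\ge r$. By \eqref{eq:lip}, all normalized increments with $|J|\le r$ are small, uniformly in $n$, when $r$ is small.
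\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:main}(b) and (c)]
(b) The condition $\loc\bx=0$ holds for smooth signatures by \eqref{eq:lip}, and it is preserved under $d_\alpha$-limits.

Conversely, let $\loc\bx=0$ and $\ve\in(0,1)$. Divide $[0,T]$ into intervals of equal length $h$ with $\|\bx\|_{\alpha,h}\le\ve$. Apply Theorem~\ref{th:approx} with the gauge $|\cdot|_{\exp}$ on each interval, and concatenate. This gives Lipschitz paths $x^n$ with finite dimensional range such that $\by^n=S(x^n)\to\bx$ uniformly. An interval $J$ with $|J|\le h$ splits into at most two pieces on which the normalized increments of $\by^n$ have norm at most $\ve$. So $\|\hat\by^n_J\|\le C\ve$ by \eqref{eq:split}. Lemma~\ref{lem:basic}(a) now gives $\limsup_nd_\alpha(\by^n,\bx)\le C\ve$, and $\by^n\in\Cg^\alpha$ by Lemma~\ref{lem:basic}(b). Hence $\bx\in\Cg^\alpha$.

(c) Choose $\alpha'\in[\beta,\alpha)$ with $\lfloor1/\alpha'\rfloor=N$. A path $\bx\in\Cw^\alpha$ satisfies $\|\bx\|_{\alpha',r}\le r^{\alpha-\alpha'}\|\bx\|_\alpha$, so it lies in $\Cg^{\alpha'}$ by (b). By \cite[Theorems 2.2.1 and 2.2.2]{Lyo98}, an $\alpha'$-H\"older multiplicative functional in $\mathcal A_N$ has a unique $\alpha'$-H\"older multiplicative extension to any higher level, and this extension is continuous for $\rho_{\alpha'}$. The approximating signatures therefore converge in $\rho_{\alpha'}$ up to level $\lfloor1/\beta\rfloor$, and hence in $\rho_\beta$.

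For strictness, let $0\ne e\in E$ and consider $\bx_t=t^\theta e$. For $\theta=\alpha$ this path is in $\Cw^\alpha\setminus\Cg^\alpha$. For $\beta<\theta<\alpha$ it is in $\Cg^\beta\setminus\Cw^\alpha$.
\end{proof}

\subsection{Paths of finite \texorpdfstring{$p$}{p}-variation}
For a path $\bx$ in $\fg$, let $\omega(s,t)=\sup_D\sum_{J\in D}|\bx_J|^p$, where $D$ runs over the partitions of $[s,t]$. The path is a weakly geometric $p$-rough path if $\|\bx\|_{p\text{-var}}=\omega(0,T)^{1/p}$ is finite. It is a geometric $p$-rough path if it is a limit of smooth signatures for the distance
\[
\max_k\sup_D\Bigl(\sum_{J\in D}\|(\exp\bx_J-\exp\by_J)^{(k)}\|^{p/k}\Bigr)^{k/p}.
\]

\begin{corollary}\label{cor:pvar}
Let $p>1$ and let $\bx$ be a weakly geometric $p$-rough path on a Banach space.
\begin{enumerate}[\rm (a)]
\item For any compatible gauge, $\bx$ is a uniform limit of signatures of smooth paths $x^n$ with $\|S(x^n)\|_{p\text{\rm-var}}\le\|\bx\|_{p\text{\rm-var}}$.
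\item $\bx$ is a geometric $p$-rough path if and only if $\sum_{J\in D}|\bx_J|^p\to0$ as the mesh of $D$ tends to $0$.
\item $\bx$ is a geometric $q$-rough path for every $q>p$.
\end{enumerate}
\end{corollary}

\begin{proof}
The $p$-variation of a continuous path in a metric space, raised to the power $p$, is continuous and vanishes on the diagonal \cite[Proposition 5.8]{FV10}. Apply this to the left invariant metric obtained by symmetrizing the subadditive gauge $\max_k(k!\|(\exp u)^{(k)}\|)^{1/k}$. It follows, for any gauge, that $\omega(s,t)\to0$ uniformly as $t-s\to0$. For $a\le s\le t$ we have
\[
0\le\omega(a,t)-\omega(a,s)\le\omega(s,t)+\sup_{b\le s\le c\le t}\bigl(|\bx_{bc}|^p-|\bx_{bs}|^p\bigr),
\]
so $t\mapsto\omega(a,t)$ is continuous.

Call an increasing homeomorphism $\tau\colon[0,T]\to[0,\tau(T)]$ a clock. Variation norms are invariant under clocks, and $\rho_{1/q}$-convergence implies convergence in $q$-variation. Let $y$ be smooth, and let $\tau_n\to\tau$ uniformly be smooth clocks with the same range. The paths $y\circ\tau_n$ all have the same length, so $S(y\circ\tau_n)\to S(y)\circ\tau$ uniformly and, by interpolation, in $q$-variation for all $q>1$. It therefore suffices to approximate $\bx\circ\tau^{-1}$ for a convenient clock.

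Take $\tau(t)=\omega(0,t)+\ve t$. Superadditivity of $\omega$ gives $\|\bx\circ\tau^{-1}\|_{1/p}\le1$, so (c) follows from Theorem~\ref{th:main}(c). The approximations in Theorem~\ref{th:approx} have $p$-variation at most $\tau(T)^{1/p}$. Multiplying the smooth paths by $(\omega(0,T)/\tau(T))^{1/p}$ and letting $\ve\to0$ proves (a).

The condition in (b) holds for smooth signatures by \eqref{eq:lip}, and it passes to limits by Minkowski's inequality. Conversely, if it holds, there are partitions $D_n$ into intervals of equal length $h_n$ with $\sum_{[a,b]\in D_n}\omega(a,b)\le4^{-n}$. Put
\[
\nu_n(t)=\sum_{[a,b]\in D_n,\ a\le t}\omega(a,\min\{t,b\}),\qquad\tau(t)=t+\omega(0,t)+\sum_n2^n\nu_n(t).
\]
Then $\tau$ is a clock. If $\tau(t)-\tau(s)\le h_n$, then $[s,t]$ splits into at most two pieces, each inside an interval of $D_n$. Since $|u*v|\le C(|u|+|v|)$ by (P1) and homogeneity,
\[
|\bx_{st}|^p\le C(\nu_n(t)-\nu_n(s))\le C2^{-n}(\tau(t)-\tau(s)).
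\]
Thus $\loc{\bx\circ\tau^{-1}}=0$, and Theorem~\ref{th:main}(b) applies.
\end{proof}

\subsection{Wong--Zakai approximation of rough flows}
The Wong--Zakai theorem in \cite[Section 3.2]{GNS} assumes that the driving vector fields lie in a Sobolev space, so that Hilbert space methods apply. We can work directly with bounded vector fields. Let $E=C^4_b(\R^d,\R^d)$ with the projective tensor norm, and define $f\colon\R^d\to L(E,\R^d)$ by $f(\xi)v=v(\xi)$.

\begin{corollary}
Let $1/3<\beta<\alpha\le1/2$ and $\bx\in\Cw^\alpha([0,T],E)$. There are smooth paths $x^n$ in $E$ such that the solutions of $\dot y^n_t=\dot x^n_t(y^n_t)$ converge to the solution of $dy=f(y)\,d\bx$ in the $\beta$-H\"older norm, uniformly in the common initial value.
\end{corollary}

\begin{proof}
The map $f$ is of class $C^3_b$. For such $f$, the solution map into $C^\beta([0,T],\R^d)$ is $\rho_\beta$-Lipschitz on bounded sets of rough paths, with a constant that does not depend on the initial value \cite[Theorem 8.5]{FH}. Now apply Theorem~\ref{th:main}(c).
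\end{proof}

\section{Finite dimensional Carnot--Carath\'eodory geometry}\label{sec:finite}

\subsection{Changing a path on a fine partition}
In what follows $h=T/m$ for a large integer $m$. The points $ih$ form the \emph{$h$-grid}, and the intervals $[ih,(i+1)h]$ are its \emph{cells}. The next lemma holds for every $E$.

\begin{lemma}\label{lem:glue}
Let $\|\bx\|_\alpha\le4$.
\begin{enumerate}[\rm (a)]
\item Suppose that $\by=\bx$ on the $h$-grid. Suppose that each cell is divided into at most three pieces, and that $\|\hat\by_J-\hat\bx_J\|\le\ve\le1$ whenever $J$ lies in one piece. Then $d_\alpha(\bx,\by)\le C\ve$.
\item Suppose that $\by^h=\bx$ on the $h$-grid, and that for some $r,b>0$ we have $\|\by^h\|_{\alpha,r}\le b$ for all small $h$. Then
\[
\lim_{h\to0}d_\infty(\by^h,\bx)=0,\qquad\limsup_{h\to0}\|\by^h\|_\alpha\le\max\{\|\bx\|_\alpha,b\}.
\]
\end{enumerate}
\end{lemma}

\begin{proof}
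(a) Any interval is a union of at most seven consecutive intervals, each of which lies in one piece or has both endpoints on the grid. On those of the second kind, $\bx$ and $\by$ have the same increment. Apply \eqref{eq:split}, (P1) and (P2).

(b) Inside a cell, the increments of both paths have gauge $O(h^\alpha)$. Since the paths agree on the grid, this gives uniform convergence. Use the hypothesis for $|J|\le r$ and Lemma~\ref{lem:basic}(a) for $|J|\ge r$.
\end{proof}

\subsection{A dimension-free bound}
We need one fact from sub-Riemannian geometry. It follows from Chow's theorem and the equivalence of homogeneous norms, see \cite{FV06} or \cite[Section 7.5]{FV10}.

\begin{lemma}\label{lem:chow}
For each finite dimensional $F\subseteq E$ there is a constant $C_F$ such that every $u\in\fg_a(F)$ is the signature of a Lipschitz path in $F$ of length at most $C_F|u|_{\exp}$.
\end{lemma}

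In the next proof, $C_F$ affects the number of scales that we use, but not the final bound.

\begin{prop}\label{prop:finite}
Let $F\subseteq E$ be finite dimensional. Let $\bz=\bv+a$, where $\bv$ is a path in $\fg_a(F)$ with $\loc\bv=0$ and $a$ is a Lipschitz path in $\fg_a(F)\cap\fg_\crit$. Assume $\|\bz\|_\alpha\le3$. Then for every $\ve\in(0,1)$ there is a smooth path $x$ in $F$ with
\[
d_\infty(S(x),\bz)<\ve,\qquad\|S(x)\|_\alpha<\|\bz\|_\alpha+\ve .
\]
\end{prop}

\begin{proof}
In this proof $C$ may also depend on $F$ and $a$. Let $n$ be a large integer, fixed below. Starting from $\bv^0=\bv$, we construct paths $\bv^1,\dots,\bv^n$, each the signature of a Lipschitz path in $F$, such that $\bz^j=\bv^j+(1-j/n)a$ satisfies
\begin{equation}\label{eq:ind}
\|\bz^j\|_\alpha<\|\bz\|_\alpha+\ve,\qquad d_\infty(\bz^j,\bz^{j-1})<\ve/n .
\end{equation}
Since $\bz^n=\bv^n$, Lemma~\ref{lem:basic}(b) then finishes the proof.

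By (P3) we have $\hat\bz^j_J=\hat\bv^j_J+(1-j/n)\hat a_J$, where $\hat a_J=(a_t-a_s)/(t-s)$ for $J=[s,t]$ is bounded. As $\loc{\bv^j}=0$, uniform continuity of the gauge gives
\begin{equation}\label{eq:locz}
\loc{\bz^j}=(1-j/n)^\alpha\loc a\le\loc a=\loc\bz\le\|\bz\|_\alpha .
\end{equation}

Suppose that $\bv^j$ has been constructed for some $j<n$. Take $h$ so small that $\|\hat\bv^j_J\|\le1/n$ for $|J|\le h$. For each cell $I$ we then have
\[
|\bv^j_I+a_I/n|_{\exp}\le Cn^{-1/N}h^\alpha .
\]
By Lemma~\ref{lem:chow}, the element $\bv^j_I+a_I/n$ is the signature of a constant speed path $I\to F$ with speed at most $Cn^{-1/N}h^{\alpha-1}$. Let $\bv^{j+1}$ be the signature of the concatenation of these paths. By (P3), $\bz^{j+1}=\bz^j$ on the $h$-grid.

If $J$ lies in a cell, \eqref{eq:lip} gives $|\hat\bv^{j+1}_J|_{\exp}\le Cn^{-1/N}$. For large $n$ it follows that
\[
\|\hat\bz^{j+1}_J-\hat\bz^j_J\|=\|\hat\bv^{j+1}_J-\hat\bv^j_J-\hat a_J/n\|\le Cn^{-1/N}\le1 .
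\]
Lemma~\ref{lem:glue}(a) yields $d_\alpha(\bz^{j+1},\bz^j)\le Cn^{-1/N}$, with $C$ independent of $n$, $j$ and $h$. We fix $n$, once and for all, so large that also $\varpi(Cn^{-1/N})\le\ve/4$.

By \eqref{eq:locz} there is $r>0$ with $\|\bz^j\|_{\alpha,r}\le\|\bz\|_\alpha+\ve/4$. Then $\|\bz^{j+1}\|_{\alpha,r}\le\|\bz\|_\alpha+\ve/2$ for all small $h$. By Lemma~\ref{lem:glue}(b), \eqref{eq:ind} holds for $j+1$ when $h$ is small enough.
\end{proof}

\section{Geometric rough paths on Banach spaces}\label{sec:banach}

We return to an arbitrary Banach space $E$ and fix a compatible gauge.

\subsection{A factorization lemma}
If we shrink a path by a dilation, we have to add corrections to restore its increments. The next lemma splits these into two subcritical factors and a central term whose value is known to first order.

\begin{lemma}\label{lem:factor}
Let $|u|\le2$, $\eta\in(0,1)$ and $\lambda=1-\eta$. There are $w_0,w_1\in\fg_\sub$ and $\zeta\in\fg_\crit$ such that
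\[
u=w_0*(\delta_\lambda u+\zeta)*w_1,\qquad\|w_0\|+\|w_1\|\le C\eta,\qquad\|\zeta-(1-\lambda^p)u_\crit\|\le C\eta^2 .
\]
\end{lemma}

\begin{proof}
Put $U=\delta_\lambda u+(1-\lambda^p)u_\crit$ and $b=u-U$. Then $b\in\fg_\sub$ and $\|b\|\le C\eta$. The operator $A=\ad U$ on $\fg$ is nilpotent, has norm at most $C$, and vanishes on $\fg_\crit$. Define power series
\[
\psi(t)=\frac{e^t-1}{t},\qquad\chi(t)=\frac{\psi(t)-1}{e^t-1}=\frac12-\frac t{12}+\cdots,
\]
and let
\[
w_1=(\chi(A)b)_\sub,\qquad v=u*(-w_1)*(-U).
\]
The formula for the derivative of the exponential gives $(U+b)*(-U)=\psi(A)b+O(\eta^2)$. Also $U*(-w_1)*(-U)=-e^Aw_1$. Both elements are $O(\eta)$, and their product is $v$, so
\[
v=\psi(A)b-e^Aw_1+O(\eta^2).
\]
The remainders are Lie polynomials with universal coefficients, so the implied constants are of the allowed type. Since $\chi(A)b-w_1\in\fg_\crit$,
\[
\psi(A)b-e^Aw_1=b-w_1+(e^A-1)(\chi(A)b-w_1)=b-w_1\in\fg_\sub .
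\]
Hence $\|v_\sub\|\le C\eta$ and $\|v_\crit\|\le C\eta^2$. By (P3), $u=v*U*w_1=v_\sub*(U+v_\crit)*w_1$. Take $w_0=v_\sub$ and $\zeta=(1-\lambda^p)u_\crit+v_\crit$.
\end{proof}

\subsection{Damping the small scales}
We measure the subcritical part of a path on small scales by
\[
\sigma(\bx)=\lim_{r\to0}\sup_{|J|\le r}\|(\hat\bx_J)_\sub\| .
\]
The next lemma reduces $\sigma$ by a proportion of order $\eta$, while $\loc\bx$ grows only by $o(\eta)$.

\begin{lemma}\label{lem:step}
There is $\eta_0>0$, depending only on $\alpha$ and the gauge, with the following property. If $0<\eta\le\eta_0$, $\kappa>0$ and $\|\bx\|_\alpha\le2$, then there is a path $\by$ with $d_\infty(\bx,\by)<\kappa$ and
\begin{align}
\|\by\|_\alpha&\le\max\{\|\bx\|_\alpha,\ \loc\bx+C\eta+\varpi(C\eta^{\gamma^2})\}+\kappa,\label{eq:s1}\\
\sigma(\by)&\le(1-\eta/2)\,\sigma(\bx),\label{eq:s2}\\
\loc\by^p&\le\loc\bx^p+C\eta^{1+\gamma}.\label{eq:s3}
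\end{align}
\end{lemma}

\begin{proof}
Put $\lambda=1-\eta$, $\theta=\eta^{1+\gamma}$ and $\mu=(1-2\theta)^{-1}$. For small $\eta_0$ we have $\theta\le1/4$, $\mu\le1+4\theta\le2$ and $\lambda\mu^\alpha\le1-\eta/2$.

\smallskip\noindent\emph{Step 1: Construction.}
Divide each cell $I$ of the $h$-grid into a first piece of length $\theta h$, a middle piece, and a last piece of length $\theta h$. Let $\varphi\colon[0,T]\to[0,T]$ be the continuous nondecreasing map that fixes the grid, is constant on the first and last pieces, and has slope $\mu$ on the middle pieces. Lemma~\ref{lem:factor}, applied to $u=\hat\bx_I$, gives elements $w_0^I,w_1^I,\zeta^I$. Define $\by$ by $\by_0=0$ and
\[
\by_J=\begin{cases}
\frac{|J|}{\theta h}\,\delta_{h^\alpha}w_0^I&\text{if $J$ lies in the first piece of $I$,}\\[3pt]
\delta_\lambda\bx_{\varphi(J)}+\mu|J|\zeta^I&\text{if $J$ lies in the middle piece of $I$,}\\[3pt]
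\frac{|J|}{\theta h}\,\delta_{h^\alpha}w_1^I&\text{if $J$ lies in the last piece of $I$.}
\end{cases}
\]
These increments are multiplicative on each piece by (P2) and (P3). Since $h\zeta^I=\delta_{h^\alpha}\zeta^I$, we get
\[
\by_I=\delta_{h^\alpha}\bigl(w_0^I*(\delta_\lambda\hat\bx_I+\zeta^I)*w_1^I\bigr)=\bx_I .
\]
Thus $\by=\bx$ on the grid.

If $J$ lies in a first or last piece, then $\hat\by_J^{(k)}=(|J|/\theta h)^{1-k\alpha}\theta^{-k\alpha}(w_i^I)^{(k)}$. Only degrees with $k\alpha\le1-\gamma$ occur, and $\eta\theta^{-(1-\gamma)}=\eta^{\gamma^2}$. Therefore
\begin{equation}\label{eq:pause}
\|\hat\by_J\|\le C\eta^{\gamma^2}(|J|/\theta h)^\gamma .
\end{equation}
If $J$ lies in the middle piece of $I$, then
\begin{equation}\label{eq:middle}
\hat\by_J=\delta_{\lambda\mu^\alpha}\hat\bx_{\varphi(J)}+\mu\zeta^I .
\end{equation}

\smallskip\noindent\emph{Step 2: The global bound.}
Let $\bx'=\bx\circ\varphi$. This path agrees with $\bx$ on the grid, and $\|\bx'\|_{\alpha,r}\le\mu^\alpha\|\bx\|_{\alpha,2r}\le4$ for all $r$. On the first and last pieces $\hat\bx'_J=0$. On the middle pieces, \eqref{eq:middle} reads $\hat\by_J=\delta_\lambda\hat\bx'_J+\mu\zeta^I$, so $\|\hat\by_J-\hat\bx'_J\|\le C\eta$ there. By \eqref{eq:pause} and Lemma~\ref{lem:glue}(a), we have $d_\alpha(\by,\bx')\le C\eta^{\gamma^2}$ for every $h$. Hence, for all $r$ and $h$,
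\[
\|\by\|_{\alpha,r}\le\mu^\alpha\|\bx\|_{\alpha,2r}+\varpi(C\eta^{\gamma^2})\le\|\bx\|_{\alpha,2r}+C\eta+\varpi(C\eta^{\gamma^2}).
\]
Choose $r$ with $\|\bx\|_{\alpha,2r}\le\loc\bx+\kappa/2$. Lemma~\ref{lem:glue}(b) gives $d_\infty(\bx,\by)<\kappa$ and \eqref{eq:s1} for all small $h$. We fix such an $h$ for which also $\|\bx\|_{\alpha,h}^p\le\loc\bx^p+\eta^2$.

\smallskip\noindent\emph{Step 3: The local bounds.}
An interval $J$ with $|J|<\theta h$ meets at most two pieces, and at most one of them is a middle piece. By \eqref{eq:split} and \eqref{eq:pause}, as $|J|\to0$ we have either $\hat\by_J=o(1)$ or $\hat\by_J=\delta_{\pi^\alpha}\hat\by_{J'}+o(1)$, uniformly in $J$. Here $J'\subseteq J$ lies in a middle piece and $\pi\le1$. So $\sigma(\by)$ and $\loc\by$ can be estimated using only intervals inside middle pieces.

The subcritical part of \eqref{eq:middle} gives $\sigma(\by)\le\lambda\mu^\alpha\sigma(\bx)$, which implies \eqref{eq:s2}. By (G1), (G2) and Lemma~\ref{lem:factor},
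\[
|\zeta^I|^p\le(1-\lambda^p)|(\hat\bx_I)_\crit|^p+C\eta^2\le(1-\lambda^p)\|\bx\|_{\alpha,h}^p+C\eta^2 .
\]
Applying (G1) to \eqref{eq:middle}, we obtain
\[
|\hat\by_J|^p\le\mu\bigl(\lambda^p|\hat\bx_{\varphi(J)}|^p+|\zeta^I|^p\bigr)\le\mu\bigl(\|\bx\|_{\alpha,h}^p+C\eta^2\bigr)\le(1+4\theta)\bigl(\loc\bx^p+C\eta^2\bigr).
\]
Since $\eta^2\le\theta=\eta^{1+\gamma}$, this proves \eqref{eq:s3}.
\end{proof}

\begin{prop}\label{prop:damp}
Let $\|\bx\|_\alpha\le1$ and $\ve\in(0,1)$. There is a path $\by$ with $d_\infty(\bx,\by)<\ve$, $\|\by\|_\alpha\le1+\ve$ and $\sigma(\by)<\ve$.
\end{prop}

\begin{proof}
Let $K=\lceil\eta^{-1-\gamma/2}\rceil$. As $\eta\to0$, we have $K\eta^{1+\gamma}\to0$ and $(1-\eta/2)^K\to0$. With $C$ as in Lemma~\ref{lem:step}, we can therefore fix $\eta\le\eta_0$ such that
\[
(1+CK\eta^{1+\gamma})^\alpha+C\eta+\varpi(C\eta^{\gamma^2})\le1+\ve/2,\qquad(1-\eta/2)^K\sigma(\bx)<\ve .
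\]
Apply Lemma~\ref{lem:step} $K$ times with $\kappa=\ve/(2K)$, starting from $\bx^0=\bx$. By induction on $j\le K$, the resulting paths satisfy
\[
\loc{\bx^j}^p\le1+Cj\eta^{1+\gamma},\qquad\|\bx^j\|_\alpha\le1+\ve/2+j\kappa\le2,\qquad\sigma(\bx^j)\le(1-\eta/2)^j\sigma(\bx).
\]
In particular, the lemma is applicable at every stage. Take $\by=\bx^K$.
\end{proof}

\subsection{Proof of Theorem~\ref{th:approx}}\label{sec:proof}
Once the subcritical part is small, interpolation along one-parameter subgroups almost preserves the norm.

\begin{lemma}\label{lem:interp}
Let $\|\by\|_\alpha\le2$ and $\sigma(\by)<\ve<1$. There is a path $\bz=\bv+a$, with $\bv$ and $a$ as in Proposition~\ref{prop:finite} for some finite dimensional $F$, such that
\[
d_\infty(\bz,\by)<\ve,\qquad\|\bz\|_\alpha<\|\by\|_\alpha+\varpi(C\ve)+\ve .
\]
\end{lemma}

\begin{proof}
Choose $r$ such that $\|(\hat\by_J)_\sub\|\le\ve$ for $|J|\le r$, and let $h\le r$. Define $\by^h$ by $\by^h_J=(|J|/h)\,\by_I$ for $J$ inside a cell $I$. Then $\by^h=\by$ on the grid, and for such $J$,
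\begin{equation}\label{eq:loglin}
(\hat\by^h_J)^{(k)}=(|J|/h)^{1-k\alpha}\,\hat\by_I^{(k)} .
\end{equation}

An interval $J$ with $|J|\le r$ is a union of at most three consecutive intervals $J_i$, each of which lies in a cell or is a union of cells. In either case, the subcritical part of $\hat\by^h_{J_i}$ has norm at most $\ve$, and its critical part $\zeta_i$ is the critical part of a normalized increment of $\by$. By (G2), $|\zeta_i|\le\|\by\|_\alpha$. By \eqref{eq:split} and (P1)--(P3), $\hat\by^h_J$ is within distance $C\ve$ of $\sum_i\pi_i\zeta_i$. By (G1),
\[
\Bigl|\sum_i\pi_i\zeta_i\Bigr|^p\le\sum_i\pi_i|\zeta_i|^p\le\|\by\|_\alpha^p .
\]
Thus $\|\by^h\|_{\alpha,r}\le\|\by\|_\alpha+\varpi(C\ve)$. By Lemma~\ref{lem:glue}(b), we can fix $h$ so that $\by^h$ satisfies the two inequalities required of $\bz$.

For each of the finitely many cells choose $b_I\in\fg_a(E)$ close to $\by_I$, and define $\bz$ by $\bz_J=(|J|/h)\,b_I$ for $J\subseteq I$. Since $k\alpha\le1$, formula \eqref{eq:loglin} together with \eqref{eq:split} and (P1) shows that $d_\alpha(\bz,\by^h)\to0$ as $b_I\to\by_I$. So $\bz$ also satisfies the two inequalities if the $b_I$ are close enough.

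The $b_I$ involve only finitely many vectors, so they lie in $\fg_a(F)$ for a finite dimensional $F$. By (P3), $\bz=\bv+a$, where $\bv$ and $a$ are built in the same way from $(b_I)_\sub$ and $(b_I)_\crit$. The path $a$ is piecewise linear. Finally, \eqref{eq:loglin} and \eqref{eq:split} give $\|\hat\bv_J\|=O(|J|^\gamma)$ as $|J|\to0$, so $\loc\bv=0$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:approx}]
The case $\bx=0$ is trivial. Otherwise, since $S(\lambda x)=\delta_\lambda S(x)$, we may assume $\|\bx\|_\alpha=1$. For small $\ve>0$, apply Proposition~\ref{prop:damp}, Lemma~\ref{lem:interp} and Proposition~\ref{prop:finite} in turn. We obtain a smooth path $x^\ve$ in a finite dimensional subspace with
\[
d_\infty(S(x^\ve),\bx)<3\ve,\qquad\|S(x^\ve)\|_\alpha\le m_\ve:=1+3\ve+\varpi(C\ve).
\]
As $\ve\to0$ we have $m_\ve\to1$. The signatures of the paths $x^\ve/m_\ve$ therefore converge uniformly to $\bx$ and have norm at most $1$. This also completes the proof of Theorem~\ref{th:main}.
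\end{proof}

\subsection{Other gauges at integer exponents}\label{sec:other}
All gauges are comparable to $|\cdot|_{\exp}$, so Theorem~\ref{th:approx} holds for every gauge up to a constant factor. By Example~\ref{ex:gauges}, the factor for the tensor gauge $|\cdot|_\otimes$ is $1$ when $p$ is not an integer, and also when $p=2$ and transposition is an isometry. This covers the setting of \cite{GNS} together with its endpoint $\alpha=1/2$. In the remaining cases the factor is less than $2$.

\begin{corollary}
Let $p=N$ be an integer. For the gauge $|\cdot|_\otimes$, Theorem~\ref{th:approx} holds with the bound
\[
\|S(x^n)\|_\alpha\le\Bigl(\frac{2^N-1}{N}\Bigr)^{1/N}\|\bx\|_\alpha .
\]
\end{corollary}

\begin{proof}
The gauge $|u|'=\max\{|u|_\otimes,|u_\crit|_\otimes\}$ is compatible, because $|\cdot|_\otimes$ satisfies (G1). Expanding $u=\log(\exp u)$ in degree $N$ gives
\[
|u_\crit|_\otimes^N=\|u^{(N)}\|\le\sum_{m=1}^N\frac1m\binom{N-1}{m-1}|u|_\otimes^N=\frac{2^N-1}{N}\,|u|_\otimes^N .
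\]
Apply Theorem~\ref{th:approx} to $|\cdot|'$.
\end{proof}

We do not know whether this factor can be lowered to $1$ in general. The question does not affect Theorem~\ref{th:main} or Corollary~\ref{cor:pvar}.

\end{document}
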